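\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\obm}{\overline{\mathbf{m}}}

\title[The Catalisano--Gimigliano conjecture in $\PP^3$]{The Catalisano--Gimigliano conjecture for fat points in three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catalisano and Gimigliano conjectured in 1994 that, among fat point schemes with given multiplicities and support in linearly general position, those supported on a rational normal curve have the smallest Hilbert function. We prove this in $\PP^3$, for any number of points, all multiplicities, all degrees, and in every characteristic. The resulting bound is explicit and sharp. The proof restricts a linear system to the plane through its three heaviest points. When the points that influence this restriction do not lie on a twisted cubic, we show that either the system has a fixed component or the restriction is controlled by a non-special system of plane curves. As a consequence, any $s\ge5$ points of $\PP^3$ with no four coplanar have Waldschmidt constant at least $2s/(s+1)$.
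\end{abstract}

\maketitle

\section{Introduction}

Castelnuovo's genus bound rests on the fact that $s$ points of $\PP^r$ in linearly general position impose at least $\min\{s,rd+1\}$ conditions on forms of degree $d$, which is the number imposed by points of a rational normal curve. In this paper we study the same extremal problem when the forms are required to vanish to prescribed orders.

Given points $p_1,\ldots,p_s\in\PP^r$ and nonnegative integers $m_1,\ldots,m_s$, the \emph{fat point scheme} $Z=\sum m_ip_i$ is defined by the ideal $\bigcap I_{p_i}^{m_i}$. Its Hilbert function $H_Z(d)$ counts the conditions that $Z$ imposes on forms of degree $d$. The following conjecture is stated, in characteristic zero, in the introduction of \cite{CG96}.

\begin{conjecture}[Catalisano--Gimigliano]\label{conj}
Let $Z=\sum m_ip_i\subseteq\PP^r$ be supported on points in linearly general position, and let $Z'=\sum m_ip_i'$ be supported on distinct points of a rational normal curve. Then $H_Z(d)\ge H_{Z'}(d)$ for all $d$.
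\end{conjecture}

For a general configuration this follows from semicontinuity. The content of the conjecture is that no special configuration, such as a set of nodes of a surface or a complete intersection, can be worse than the rational normal curve. We settle the conjecture for $r=3$, the dimension studied in \cite{CG96}.

\subsection{Results and outline of the proof}

We work over an algebraically closed field $\Bbbk$ of any characteristic, and we write $x^+=\max\{x,0\}$. Throughout, $p_1,\ldots,p_s\in\PP^3$ are in \emph{linearly general position}: any four or fewer of them are linearly independent. For $d\ge0$ and $\bm=(m_1,\ldots,m_s)\in\mathbb{Z}_{\ge0}^s$, let $L(d;\bm)$ be the vector space of forms of degree $d$ with multiplicity at least $m_i$ at each $p_i$. Thus $H_Z(d)=\binom{d+3}{3}-\dim L(d;\bm)$.

For each integer $c$ with $0\le c\le d/2$, put
\[
A_c=3d-5c+1-\sum_{i=1}^s(m_i-c)^+,\qquad B_c=c+1-\sum_{i=1}^s(m_i+c-d)^+ .
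\]
Note that $A_c=B_c$ when $2c=d$. We define
\[
N(d;\bm)=\sum_{0\le c\le d/2}N_c(d;\bm),\qquad
N_c(d;\bm)=\begin{cases}A_c^+B_c^+&\text{if }2c<d,\\[2pt] \binom{B_c^++1}{2}&\text{if }2c=d.\end{cases}
\]

\begin{theorem}\label{thm:main}
For all $d$ and $\bm$, and all points $p_1,\ldots,p_s\in\PP^3$ in linearly general position, we have:
\begin{enumerate}
\item $\dim L(d;\bm)\le N(d;\bm)$;
\item equality holds if the points lie on a twisted cubic.
\end{enumerate}
In particular, Conjecture~\ref{conj} holds in $\PP^3$.
\end{theorem}

The new assertion is (1). In characteristic zero the dimension on a twisted cubic was already known in other forms \cite{CG96,LPS22}. We give a short proof of (2) because the argument for (1) depends on the shape of this particular formula.

We prove (1) by induction on $d$. Order the points so that $m_1\ge\cdots\ge m_s$, and restrict $L(d;\bm)$ to the plane $H$ through $p_1,p_2,p_3$. On a twisted cubic, the dimension of the image turns out not to depend on the points $p_j$ with $j\ge5$ and $m_4+m_j\le d$. We may therefore forget these points, and if the remaining ones lie on a twisted cubic the induction goes through.

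Suppose they do not. The lines $p_jp_l$ in the base locus meet $H$ in a configuration of fat points, and we need to know how many conditions these impose. A Cremona transformation turns membership in a twisted cubic into collinearity. Using this, we show that a nonzero system with no fixed component of small degree has all but one of the remaining points on a twisted cubic. The exceptional point then forces an inequality on the multiplicities, strong enough to make the fat points in $H$ impose independent conditions.

Recall that the \emph{Waldschmidt constant} of a finite set is the infimum of $d/m$ over all nonzero forms of degree $d$ with multiplicity at least $m\ge 1$ at each of its points.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item Any $s\ge5$ points of $\PP^3$ in linearly general position have Waldschmidt constant at least $2s/(s+1)$, and points on a twisted cubic attain this value.
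\item Suppose $\operatorname{char}\Bbbk=0$. Let $\ell_1,\ldots,\ell_s\in S=\Bbbk[x_0,\ldots,x_3]$ be linear forms in linearly general position, and let $b_1,\ldots,b_s\ge1$. Then
\[
\dim\big(S/(\ell_1^{b_1},\ldots,\ell_s^{b_s})\big)_d\le N(d;\bm),\qquad m_i=(d+1-b_i)^+,
\]
with equality if the $\ell_i$ lie on a twisted cubic.
\end{enumerate}
\end{corollary}

\subsection{Background and related work}

The conjecture grew out of a theorem of Catalisano, Trung and Valla \cite{CTV93}. For $m_1\ge\cdots\ge m_s\ge1$, it says that fat points in linearly general position in $\PP^r$ impose independent conditions in every degree
\[
d\ge\max\Big\{m_1+m_2-1,\ \Big\lfloor\frac{m_1+\cdots+m_s+r-2}{r}\Big\rfloor\Big\},
\]
and that this bound is attained on a rational normal curve. This gives Conjecture~\ref{conj} in the degrees where $Z'$ imposes independent conditions. Ballico, Dumitrescu and Postinghel \cite{BDP16} refined it at the boundary of that range. For the plane, see Catalisano's papers \cite{Cat91a,Cat91b}. Theorem~\ref{thm:main} covers all the remaining degrees in $\PP^3$, where as far as we know the inequality was open.

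The scheme $Z'$ is well understood. Catalisano and Gimigliano computed its Hilbert function in $\PP^3$ by an algorithm, and so proved the companion assertion of their conjecture, that $H_{Z'}$ does not depend on the choice of points on the curve. The numbers $A_c$ already appear in \cite[Proposition 1.3]{CG96}. An algorithm in all dimensions was conjectured in \cite{CEG99}. As Laface, Postinghel and Santana S\'anchez observed, it follows from Castravet and Tevelev's work on Cox rings \cite{CT06}, and they derived a closed formula from it \cite{LPS22}. These results concern points on the curve and do not compare them with other configurations.

Several of our tools are borrowed. Restricting to a plane and inducting on the residual system is the Horace method \cite{Hir85}. The filtration in \S\ref{sec:cubic} is modeled on the one used by Feigin and Stoyanovsky for spaces of symmetric polynomials \cite{FS93}, and the planes and cones that we use there are Cox ring generators from \cite{CT06}. The line-by-line estimate in Proposition~\ref{prop:star} is of the kind developed by Cooper, Harbourne and Teitler \cite{CHT11}.

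\section{Fat points on a twisted cubic}\label{sec:cubic}

In this section we prove Theorem~\ref{thm:main}(2). Expanding a form along the secant lines of the curve gives the upper bound, see Lemma~\ref{lem:symbol}. Products of planes and quadric cones then show that the bound is attained, see Proposition~\ref{prop:cubic}.

Let $C$ be the twisted cubic parametrized by $\gamma(t)=(1,t,t^2,t^3)$. After a projective transformation we may assume that $p_i=\gamma(t_i)$ with $t_i\in\Bbbk$.

\subsection{Expanding along secant lines}

For a form $F$ of degree $d$, write
\[
F\big(\gamma(t)+\varepsilon\gamma(u)\big)=\sum_{c=0}^d\varepsilon^cF_c(t,u).
\]
Then $F_c$ has degree at most $3(d-c)$ in $t$ and at most $3c$ in $u$. By homogeneity, $F_{d-c}(t,u)=F_c(u,t)$.

\begin{lemma}\label{lem:symbol}
Let $F\in L(d;\bm)$ be nonzero. Then some $F_c$ is nonzero. For the least such $c$ we have $2c\le d$ and $F_c=(t-u)^{2c}G(t,u)$, where:
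\begin{enumerate}
\item $G$ has degree at most $3d-5c$ in $t$ and at most $c$ in $u$, and is symmetric if $2c=d$;
\item $G$ is divisible by $f_c(t)g_c(u)$, where
\[
f_c(t)=\prod_i(t-t_i)^{(m_i-c)^+},\qquad g_c(u)=\prod_i(u-t_i)^{(m_i+c-d)^+}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $x=x_1/x_0$, $\xi=(x_0x_2-x_1^2)/x_0^2$ and $\eta=(x_0x_3-x_1x_2)/x_0^2$ are coordinates on the affine chart $x_0\neq0$. At the point $\gamma(t)+\varepsilon\gamma(u)$ we have $x_0=1+\varepsilon$ and
\[
x=t+O(\varepsilon),\qquad \xi=\varepsilon(t-u)^2+O(\varepsilon^2),\qquad \eta=\varepsilon(t-u)^2(t+u)+O(\varepsilon^2).
\]
Write $F/x_0^d$ as a polynomial in $x,\xi,\eta$. Let $\Phi(x,\xi,\eta)$ be its nonzero homogeneous part of lowest degree in $(\xi,\eta)$, and let $c$ be that degree. The expansion of $F$ then begins with $\varepsilon^c(t-u)^{2c}\Phi(t,1,t+u)$, which is nonzero. Since $F_{d-c}$ is also nonzero, $c\le d-c$. Assertion (1) follows from the degree bounds and the symmetry of the $F_c$.

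A linear form vanishing at $p_i$ pulls back to an element of the ideal $(t-t_i,\varepsilon)$. Hence $(t-t_i)^{(m_i-b)^+}$ divides $F_b$ for every $b$. Taking $b=c$ and $b=d-c$ gives (2).
\end{proof}

We call $c$ the \emph{order} of $F$ and $G$ its \emph{symbol}. Under multiplication of forms, orders add and symbols multiply. Order defines a filtration of $L(d;\bm)$, and the symbol embeds the $c$-th graded piece in the space $\Sigma_c$ of polynomials satisfying (1) and (2). The dimension of $\Sigma_c$ is $N_c(d;\bm)$.

\subsection{Products of planes and cones}

The plane through three distinct points $\gamma(\alpha_1),\gamma(\alpha_2),\gamma(\alpha_3)$ has order $0$ and, suitably scaled, symbol $\prod(t-\alpha_i)$. The cone over $C$ with vertex $\gamma(\alpha)$ is
\[
Q_\alpha=(x_1-\alpha x_0)(x_3-\alpha x_2)-(x_2-\alpha x_1)^2 .
\]
It has order $1$ and symbol $(t-\alpha)(u-\alpha)$. Its multiplicity is $2$ at the vertex and $1$ at the other points of $C$.

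\begin{proposition}\label{prop:cubic}
If the points lie on a twisted cubic, then $\dim L(d;\bm)=N(d;\bm)$.
\end{proposition}

\begin{proof}
We must show that the symbols of the elements of order $c$ span $\Sigma_c$ whenever $\Sigma_c\ne0$.

Suppose first that $2c=d$, so $f_c=g_c$. Let $v$ be a monic polynomial of degree $c$ divisible by $f_c$. The product of the cones $Q_\alpha$ over the roots of $v$, counted with multiplicity, has multiplicity at least $c+(m_i-c)^+\ge m_i$ at $p_i$. Its symbol is $v(t)v(u)$, and these symbols span $\Sigma_c$.

Now suppose that $e=d-2c\ge1$. Choose a monic polynomial $h$ of degree $A_c-1$ with distinct roots, none equal to any $t_i$. The polynomial $f_ch/g_c$ has degree $3e+B_c-1$, and each of its roots has multiplicity at most $e$. List the roots with equal ones adjacent, and deal them cyclically into sets $R_1,\ldots,R_e$. Each $R_j$ then consists of at least three distinct elements. Choose $R_j'\subseteq R_j$ with $|R_j\setminus R_j'|=3$, and let $F$ be the product of:
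\begin{itemize}
\item the cones $Q_\alpha$, for $\alpha$ a root of $g_c$, counted with multiplicity;
\item for each $j$, the cones $Q_\alpha$ with $\alpha\in R_j'$, and the plane through $\gamma(R_j\setminus R_j')$.
\end{itemize}
There are $c$ cones and $e$ planes, so $F$ has degree $d$ and order $c$. Its multiplicity at $p_i$ is $c+(m_i-c)^+\ge m_i$, and its symbol is
\[
f_c(t)h(t)\,g_c(u)\prod_{j=1}^e\prod_{\alpha\in R_j'}(u-\alpha).
\]
By Lagrange interpolation, as $R_j'$ varies the $j$-th inner product spans the polynomials of degree at most $|R_j|-3$. So the double product spans those of degree at most $B_c-1$. Finally, the admissible $h$ span the polynomials of degree at most $A_c-1$. Thus the symbols span $\Sigma_c$.
\end{proof}

\section{Restriction to a plane}\label{sec:plane}

Here we set up the induction. We first recall how the standard Cremona transformation acts on forms and on twisted cubics. We then identify the points that can be ignored when restricting to a plane, see Lemma~\ref{lem:forget}. For the others we reduce the required estimate to an independence statement in the plane, see Proposition~\ref{prop:star}.

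\subsection{Reciprocal forms}

A form $F$ of degree $d$ on $\PP^r$ has multiplicity at least $m_i$ at the $i$-th coordinate point if and only if it has degree at most $d-m_i$ in $x_i$. If this holds for $i=0,\ldots,r$, then the \emph{reciprocal}
\[
F^*=x_0^{d-m_0}\cdots x_r^{d-m_r}\,F(1/x_0,\ldots,1/x_r)
\]
is a form of degree $rd-\sum m_i$. The map $F\mapsto F^*$ is linear and injective. If $p$ has no zero coordinate and $p^*$ is its coordinatewise inverse, then the multiplicity of $F^*$ at $p^*$ equals that of $F$ at $p$.

For a set $T$ of four indices, the \emph{$T$-reciprocals} of forms and points of $\PP^3$ are obtained by taking the $p_i$ with $i\in T$ as coordinate points. By linearly general position, $p_j^*$ is defined for every $j\notin T$.

Six points in linearly general position lie on a unique twisted cubic \cite[Theorem 1.18]{Har92}. The condition on a seventh point is classical. In matrix terms it says that the coordinates form a generalized Cauchy matrix, a description which also explains why the Gale transform preserves configurations on rational normal curves (cf.\ \cite{EP00}).

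\begin{lemma}\label{lem:collinear}
Let $j,l,o\notin T$ be distinct. The seven points indexed by $T\cup\{j,l,o\}$ lie on a twisted cubic if and only if the $T$-reciprocals $p_j^*,p_l^*,p_o^*$ are collinear.
\end{lemma}

\begin{proof}
Parametrize the line $p_j^*p_l^*$ by four binary linear forms $\lambda_i$. No two are proportional, since $p_j,p_l$ are not coplanar with two coordinate points. The reciprocal curve is parametrized by the four products $\prod_{i'\ne i}\lambda_{i'}$. It is therefore the twisted cubic through the coordinate points, $p_j$ and $p_l$.
\end{proof}

\subsection{The trace and the points that affect it}\label{ssec:setup}

From now until the end of \S\ref{sec:off} we assume that $s\ge4$ and
\[
d\ge m_1\ge m_2\ge\cdots\ge m_s\ge1 .
\]
Let $H$ be the plane through $p_1,p_2,p_3$, and put $\bm^-=(m_1-1,m_2-1,m_3-1,m_4,\ldots,m_s)$. The kernel of the restriction of $L(d;\bm)$ to $H$ is isomorphic to $L(d-1;\bm^-)$. The image, called the \emph{trace}, thus has dimension
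\[
\tau(d;\bm)=\dim L(d;\bm)-\dim L(d-1;\bm^-).
\]
We will compare this with
\[
\Delta(d;\bm)=N(d;\bm)-N(d-1;\bm^-),
\]
which by Proposition~\ref{prop:cubic} is its value on a twisted cubic. Write $A_c^-$ and $B_c^-$ for the numbers $A_c$ and $B_c$ attached to $(d-1;\bm^-)$. From the definitions,
\begin{equation}\label{eq:shift}
A_c^-=A_c\ \text{ if }c<m_3,\qquad B_c^-=B_c-\nu_c,
\end{equation}
where $\nu_c$ is the number of indices $j\ge4$ with $d-m_j\le c$.

\begin{definition}\label{def:k}
Let $k$ be the largest index $j\ge5$ with $m_4+m_j>d$, and let $k=4$ if there is none. We call $p_1,\ldots,p_k$ the \emph{essential points}, and we put $\obm=(m_1,\ldots,m_k)$.
\end{definition}

\begin{lemma}\label{lem:forget}
We have $\tau(d;\bm)\le\tau(d;\obm)$ and $\Delta(d;\bm)=\Delta(d;\obm)$.
\end{lemma}

\begin{proof}
The inequality holds because $L(d;\bm)\subseteq L(d;\obm)$. For the equality we may assume $k<s$. Put $M=m_{k+1}$, so that $M\le m_4$ and $M\le d-m_4$.

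If $c<M$, then $2c\le d-2$, $c<m_3$ and $\nu_c=0$. By \eqref{eq:shift} we get $N_c(d;\bm)=N_c(d-1;\bm^-)$, and likewise for $\obm$. If $c\ge M$, then an index $j>k$ has $m_j\le c$. It contributes nothing to $A_c,B_c$ when $2c\le d$, and nothing to $A_c^-,B_c^-$ when $2c\le d-1$. So every $c$ contributes equally to $\Delta(d;\bm)$ and $\Delta(d;\obm)$.
\end{proof}

\subsection{Comparison with a star configuration}

Assume now that $k\ge5$, so that $2m_4>d$. Put
\[
J=\{4,\ldots,k\},\qquad \delta=2d-m_1-m_2-m_3,\qquad \mu_{jl}=(m_j+m_l-d)^+ ,
\]
for distinct $j,l\in J$. The line $p_jp_l$ meets $H$ in a point $r_{jl}$. By linearly general position these points are distinct, and none lies on a line through two of $p_1,p_2,p_3$. Taking $p_1,p_2,p_3$ as the coordinate points of $H$, we define
\[
z_{jl}=r_{jl}^*,\qquad \Gamma=\sum_{\{j,l\}\subseteq J}\mu_{jl}z_{jl}\subseteq\PP^2 .
\]

\begin{proposition}\label{prop:star}
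If $\delta\ge0$ and $\Gamma$ imposes independent conditions on plane curves of degree $\delta$, then $\tau(d;\obm)\le\Delta(d;\obm)$.
\end{proposition}

\begin{proof}
Every $F\in L(d;\obm)$ has multiplicity at least $\mu_{jl}$ along the line $p_jp_l$, as one sees by taking $p_j$ and $p_l$ as coordinate points. So $(F|_H)^*$ is a form of degree $\delta$ vanishing on $\Gamma$, and
\[
\tau(d;\obm)\le\chi:=\binom{\delta+2}{2}-\sum_{\{j,l\}\subseteq J}\binom{\mu_{jl}+1}{2}.
\]
It remains to prove the numerical inequality $\chi\le\Delta(d;\obm)$. All the numbers below refer to $\obm$.

We first rewrite $\Delta$. Let $\mathcal{P}$ be the set of pairs $(j,c)$ with $j\in J$ and $d-m_j\le c<d/2$. Its cardinality is $\rho=\sum_{j\in J}(m_j-\lfloor d/2\rfloor)^+$. Let $P(t)$ be the dimension of the space of ternary forms of degree $t$, which is zero for $t<0$. We claim that
\begin{equation}\label{eq:Delta}
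\Delta(d;\obm)=\sum_{(j,c)\in\mathcal{P}}A_c^+\;+\;P(\delta-\rho).
\end{equation}
For $c\le d/2$ we have $c<m_3$, and hence
\[
A_c=\delta+d-2c+1-\sum_{j\in J}(m_j-c)^+ .
\]
If $c<d-m_4$, then $2c<d-1$ and $\nu_c=0$, so $c$ contributes nothing to $\Delta$. If $d-m_4\le c<d/2$, then
\[
B_c^-=\delta+d-2c+1-\sum_{j\in J}(m_j+c+1-d)^+\ \ge\ A_c,
\]
with equality when $2c=d-1$. By \eqref{eq:shift}, such a $c$ contributes $\nu_cA_c^+$ if $2c<d-1$. If $2c=d-1$ it contributes
\[
A_c^+B_c^+-\binom{A_c^++1}{2}=\nu_cA_c^++\binom{A_c^+}{2},\qquad\text{where }A_c=\delta-\rho+2 .
\]
If $2c=d$, the contribution is $\binom{A_c^++1}{2}$, where $A_c=\delta-\rho+1$. In either parity the binomial coefficient equals $P(\delta-\rho)$, which proves \eqref{eq:Delta}.

Now choose distinct lines $\lambda_j$, $j\in J$, in an auxiliary plane, no three of them concurrent. Let $\mathcal{S}$ be the space of forms of degree $\delta$ with multiplicity at least $\mu_{jl}$ at $\lambda_j\cap\lambda_l$. Counting conditions gives $\dim\mathcal{S}\ge\chi$. List $\mathcal{P}$ in order of increasing $c$, attach the line $\lambda_j$ to the pair $(j,c)$, and filter $\mathcal{S}$ by divisibility by the successive products of these lines. The last subspace has dimension at most $P(\delta-\rho)$.

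Consider the step corresponding to $(j,c)$. Let $n_l$ be the number of times that $\lambda_l$ has occurred before it, so that
\[
n_j=c-(d-m_j)=(m_j-c)-(d-2c).
\]
Dividing by $\prod\lambda_l^{n_l}$ and restricting to $\lambda_j$ embeds the graded piece in the space of binary forms of degree $\delta-\sum n_l$ that vanish to order at least $(\mu_{jl}-n_j-n_l)^+$ at $\lambda_j\cap\lambda_l$, for all $l\ne j$. For each such $l$,
\[
n_l+(\mu_{jl}-n_j-n_l)^+\ge(\mu_{jl}-n_j)^+\ge(m_l-c)^+ .
\]
The graded piece therefore has dimension at most
\[
\Big(\delta+1-n_j-\sum_{l\in J\setminus\{j\}}(m_l-c)^+\Big)^+=A_c^+ .
\]
Summing and using \eqref{eq:Delta}, we obtain $\chi\le\dim\mathcal{S}\le\Delta(d;\obm)$.
\end{proof}

\section{Configurations off a twisted cubic}\label{sec:off}

This section treats the case in which the essential points do not lie on a twisted cubic. We first collect some inequalities of B\'ezout type. They imply that, in the absence of fixed components, only one essential point can be off the curve, see Proposition~\ref{prop:allbutone}. We then verify the hypothesis of Proposition~\ref{prop:star}, see Proposition~\ref{prop:independent}.

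\begin{definition}
We say that $L(d;\bm)$ is \emph{primitive} if it is nonzero and its elements have no common factor of degree $1$, $2$ or $3$.
\end{definition}

\subsection{Inequalities for the multiplicities}

For a set $U$ of indices we write $m_U=\sum_{i\in U}m_i$.

\begin{lemma}\label{lem:bezout}
Suppose that $L(d;\bm)$ is primitive. Let $T$ be a set of four indices, and let $U$ be a set of indices disjoint from $T$.
\begin{enumerate}
\item If $|U|=4$ and the $T$-reciprocals of the points of $U$ are coplanar with no three collinear, then $m_U+2m_T\le6d$.
\item Suppose that $|U|=n\ge2$, that the points of $T\cup U$ lie on a twisted cubic, and that $p_q$ does not lie on it. Then
\[
(n-1)m_q+m_U\le n(3d-m_T).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d'=3d-m_T$. Let $\Pi$ be a plane containing the reciprocals of the points of $U$, and in case (2) also $p_q^*$. In case (2) it exists by Lemma~\ref{lem:collinear}.

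We claim that some $F\in L(d;\bm)$ has $F^*|_\Pi\ne0$. The equation of $\Pi$ involves at least two variables, because $\Pi$ contains a point with no zero coordinate. Substituting $1/x_i$ for $x_i$ and clearing denominators turns it into a form $Y$ of degree $1$, $2$ or $3$ that is divisible by no variable. If $F^*$ vanishes on $\Pi$, then $Y$ divides $F$ in the ring of Laurent polynomials, and hence in the polynomial ring. The claim thus follows from primitivity. Let $G=F^*|_\Pi$, a nonzero form of degree $d'$.

In case (1), a general conic through the four points is irreducible and is not a component of $G$. B\'ezout's theorem gives $m_U\le2d'$.

In case (2), choose coordinates on $\Pi$ so that $p_q^*=(0:0:1)$ and the $n$ collinear points lie on $z=0$. Write $G=z^bG'$ with $z\nmid G'$. The multiplicity at $p_q^*$ gives $b\le d'-m_q$. Restricting $G'$ to $z=0$ gives $m_U-nb\le d'-b$. Hence $m_U\le d'+(n-1)(d'-m_q)$.
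\end{proof}

\begin{lemma}\label{lem:eight}
Let $U$ be a set of eight indices. Suppose that no seven of the corresponding points lie on a twisted cubic, and that no quadric through all eight is singular at one of them. If $L(d;\bm)\ne0$, then $m_U\le4d$.
\end{lemma}

\begin{proof}
Choose two linearly independent quadrics through the eight points. They are irreducible, since a plane contains at most three of the points, so they meet in a curve $D$ of degree four. No nonzero linear combination of them is singular at one of the points, so $D$ is smooth at all eight.

Let $X$ be the blow-up of $\PP^3$ at the eight points, with hyperplane class $h$ and exceptional divisors $E_i$. The strict transforms of the two quadrics have class $M=2h-\sum E_i$. We claim that $M$ is nef. It is positive on curves inside the $E_i$. Any other irreducible curve on which it is negative lies on both quadrics, so it is the strict transform of a component $D_0$ of $D$ containing more than $2\deg D_0$ of the points. But a line contains at most two of them, a plane curve at most three, a twisted cubic at most six, and a quartic at most eight. This proves the claim.

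The class $dh-\sum_{i\in U}m_iE_i$ is effective. By Kleiman's theorem \cite[Theorem 1.4.9]{Laz04} its intersection with $M^2$ is nonnegative, and this intersection number is $4d-m_U$.
\end{proof}

\subsection{All but one point on a twisted cubic}

\begin{proposition}\label{prop:allbutone}
If $L(d;\bm)$ is primitive, then some twisted cubic contains all but at most one of the essential points.
\end{proposition}

\begin{proof}
This is clear for $k\le7$, so let $k\ge8$. Put $T_0=\{1,2,3,4\}$ and $R=\{5,\ldots,k\}$. We call a subset of $R$ \emph{collinear} or \emph{coplanar} if the $T_0$-reciprocals of its points are. By Definition~\ref{def:k}, $m_i+m_j>d$ whenever $i\in T_0$ and $j\le k$. In particular,
\begin{equation}\label{eq:heavy}
m_{T_0}>2d,\qquad m_{T_0}+m_U>4d\quad\text{for all }U\subseteq R\text{ with }|U|=4 .
\end{equation}
We begin with two facts about a four-element subset $U\subseteq R$.

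\smallskip
\emph{(a) If $U$ is coplanar, then three of its elements are collinear.} Otherwise Lemma~\ref{lem:bezout}(1) contradicts \eqref{eq:heavy}.

\smallskip
\emph{(b) If $U$ is not coplanar, then some twisted cubic contains the points of $U$ and exactly three of $p_1,\ldots,p_4$.}

Suppose that no seven points of $T_0\cup U$ lie on a twisted cubic. By \eqref{eq:heavy} and Lemma~\ref{lem:eight}, some quadric through all eight is singular at one of them, say $p_v$. Let $T=T_0$ if $v\in T_0$, and let $T=\{1,2,3,v\}$ otherwise. In both cases $m_T>2d$. The quadric has multiplicities at least $2,1,1,1$ on $T$, so its $T$-reciprocal is a linear form. Thus the $T$-reciprocals of the four points of $U'=(T_0\cup U)\setminus T$ are coplanar, and by Lemma~\ref{lem:collinear} no three of them are collinear. But $m_{U'}+2m_T>4d+2d$, contradicting Lemma~\ref{lem:bezout}(1).

So seven of the eight points lie on a twisted cubic. If it contained all of $p_1,\ldots,p_4$, then three elements of $U$ would be collinear and $U$ would be coplanar. This proves (b).

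\smallskip
Suppose now that every four elements of $R$ include three collinear ones, and take a line containing at least three. If two elements were off this line, we could choose two elements on it that are not collinear with both of them, and obtain four elements with no three collinear. So all but at most one element of $R$ lie on the line, and we are done by Lemma~\ref{lem:collinear}.

Otherwise, by (a), some $U=\{u_1,\ldots,u_4\}\subseteq R$ is not coplanar. Let $C$ be the cubic given by (b). It suffices to show that $C$ contains every point of $R$. Suppose that $p_y\notin C$ for some $y\in R$. Put $V=U\cup\{y\}$, and consider the nine points of $T_0\cup V$.

For each $o\in V$ such that $V\setminus\{o\}$ is not coplanar, (b) gives a cubic $C_o$ containing the points of $V\setminus\{o\}$ and missing exactly one point $p_{q(o)}$ with $q(o)\in T_0$. We take $C_y=C$. For $o\neq y$ the curve $C_o$ does not contain $p_o$: otherwise it would share six points with $C$, so it would equal $C$, whereas it contains $p_y$. Hence the curves $C_o$ are distinct. Any two of them share three points of $V$ and at most five points in all, so the indices $q(o)$ are distinct.

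As $|T_0|=4$, one of the five sets $V\setminus\{o\}$ must be coplanar. By (a), and since no three elements of $U$ are collinear, we may assume that $y,u_1,u_2$ are collinear. Then $V\setminus\{u_1\}$ and $V\setminus\{u_2\}$ are not coplanar. By Lemma~\ref{lem:collinear} there is also a cubic $C_0$ through the points of $T_0\cup\{y,u_1,u_2\}$, and it misses $p_{u_3}$ and $p_{u_4}$. The four cubics $C_0,C_y,C_{u_1},C_{u_2}$ miss four disjoint pairs among the nine points. So any two of them share five of these points, and exactly one point $p_v$, with $v\in T_0$, lies on all four.

The quadrics containing $C_0$ form a three-dimensional vector space. They restrict on $C_y\cong\PP^1$ to sextic forms vanishing at five given points, and such forms make up a two-dimensional space. Hence some quadric $Q$, necessarily irreducible, contains $C_0\cup C_y$. It contains all nine points, and so by B\'ezout's theorem it contains all four cubics.

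If $Q$ is smooth, two of the four cubics have the same type, $(1,2)$ or $(2,1)$, and meet in at most four points. This is impossible, so $Q$ is a cone. On its resolution $\mathbb{F}_2$, with negative section $\Sigma$ and fiber $f$, every twisted cubic has class $\Sigma+3f$, of self-intersection $4$. Thus two of the cubics meet in at most four points other than the vertex. The vertex is then one of the five shared points for each pair, so it is $p_v$. It follows that the $T_0$-reciprocal of $Q$ is a linear form vanishing at the reciprocals of the points of $U$. This contradicts the choice of $U$.
\end{proof}

\subsection{Independence in the plane}

We use two standard facts about a fat point scheme $\Xi=\sum\mu_zz$ in $\PP^2$ with all $\mu_z\ge1$. We say that $\Xi$ is \emph{independent in degree $t$} if it imposes independent conditions on forms of degree $t$; it is then independent in all higher degrees. A \emph{separator} for $z$ is a form that is nonzero at $z$ and has multiplicity at least $\mu_{z'}$ at every other point $z'$ of $\Xi$.

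\begin{lemma}\label{lem:separators}
Let $t\ge0$.
\begin{enumerate}
\item If each point $z$ of $\Xi$ has a separator $G$ with $\deg G+\mu_z\le t+1$, then $\Xi$ is independent in degree $t$.
\item If $\Xi$ is independent in degree $t$ and $z$ is not in its support, then $\Xi+\mu z$ is independent in degree $t+\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the multiples of $G$ of degree $t$ realize every jet of order less than $\mu_z$ at $z$, and they vanish on the rest of $\Xi$. For (2), the ideal of $\Xi$ is $(t+1)$-regular, so it is generated in degrees at most $t+1$ \cite[Chapter 4]{Eis05}. It therefore contains a form of degree $t+1$ that is nonzero at $z$. If $\mu\ge1$, the multiples of this form of degree $t+\mu$ realize every jet of order less than $\mu$ at $z$.
\end{proof}

\begin{proposition}\label{prop:independent}
Suppose that $L(d;\bm)$ is primitive and that the essential points do not lie on a twisted cubic. Then $\delta\ge0$, and $\Gamma$ is independent in degree $\delta$.
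\end{proposition}

\begin{proof}
We have $k\ge7$. By Proposition~\ref{prop:allbutone}, a twisted cubic $C$ contains all the essential points except one, say $p_q$. When $k=7$ we choose $q=7$. Put
\[
n=k-5,\qquad a=d-m_4,\qquad e_i=m_i-a\quad(1\le i\le k),\qquad \sigma=e_5+\cdots+e_k .
\]
Then $e_1\ge\cdots\ge e_k\ge1$ and $d=2a+e_4$. Moreover,
\[
\delta=a+2e_4-e_1-e_2-e_3,\qquad \mu_{jl}=(e_j+e_l-e_4)^+\le\min\{e_j,e_l\}.
\]

\smallskip
\emph{Step 1: a lower bound for $\delta$.} Split the indices of the essential points on $C$ into a set $T$ of size four and a set $U$ of size $n$. Substituting $m_i=a+e_i$ in Lemma~\ref{lem:bezout}(2) gives
\[
a\ge(n-1)e_q+\sum_{i\in U}e_i+n\sum_{i\in T}e_i-3ne_4 ,
\]
and therefore
\begin{equation}\label{eq:delta}
\delta\ge(n-1)e_q+\sum_{i\in U}e_i+n\sum_{i\in T}e_i-(e_1+e_2+e_3)-(3n-2)e_4 .
\end{equation}
If $q\ge5$, take $T=\{1,2,3,4\}$. If $q\le4$, take $T=\{1,\ldots,5\}\setminus\{q\}$. In both cases $e_1,e_2,e_3$ have nonnegative coefficients in \eqref{eq:delta}, so we may replace them by $e_4$. We obtain
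\[
\delta\ge\begin{cases}\sigma+(n-2)e_q+(n-1)e_4&\text{if }q\ge5,\\ \sigma+(n-1)e_5+(n-2)e_4&\text{if }q\le4.\end{cases}
\]
Let $w=e_q$ if $q\ge5$ and $w=e_5$ if $q\le4$, so that $w\le e_4$. Then
\begin{equation}\label{eq:room}
\delta\ge\sigma+e_4\ \text{ if }k=7,\qquad \delta\ge\sigma+(n-1)w+e_4\ \text{ if }k\ge8 .
\end{equation}
In particular $\delta\ge0$.

\smallskip
\emph{Step 2: the case $k=7$.} For distinct $i,j,l\in J$, the points $z_{ij},z_{il},z_{jl}$ are not collinear. Indeed, $r_{ij},r_{il},r_{jl}$ lie on the line in which the plane $p_ip_jp_l$ meets $H$, and this line misses $p_1,p_2,p_3$. If their reciprocals were collinear, the six points $r_{ij},r_{il},r_{jl},p_1,p_2,p_3$ would lie on a conic. The conic would contain this line, and its other component would contain $p_1,p_2,p_3$, which is absurd.

Suppose $\mu_{jl}>0$, and write $J=\{j,l,i,i'\}$. A separator for $z_{jl}$ is the product of:
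\begin{itemize}
\item the line $z_{ij}z_{il}$, to the power $\max\{\mu_{ij},\mu_{il}\}$;
\item the line $z_{i'j}z_{i'l}$, to the power $\max\{\mu_{i'j},\mu_{i'l}\}$;
\item a line through $z_{ii'}$ missing $z_{jl}$, to the power $\mu_{ii'}$.
\end{itemize}
By symmetry we may assume that $j=4$ or $i=4$. If $j=4$, the degree of the separator plus $\mu_{jl}$ is at most $e_i+e_{i'}+e_4+e_l$. If $i=4$, it is at most $\max\{e_j,e_l\}+e_4+e_{i'}+\min\{e_j,e_l\}$. Both bounds equal $\sigma+e_4$, so we conclude by \eqref{eq:room} and Lemma~\ref{lem:separators}(1).

\smallskip
\emph{Step 3: the case $k\ge8$.} Let $J'=J\setminus\{q\}$, and let $\Gamma'\subseteq\Gamma$ be the part indexed by pairs in $J'$. For $i\in J'$, restrict to $H$ the cone over $C$ with vertex $p_i$. The result is a conic through those of $p_1,p_2,p_3$ that lie on $C$. Its reciprocal $G_i$ has degree $1$ if $q\ge4$ and degree $2$ if $q\le3$.

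The form $G_i$ vanishes at $z_{ii'}$ for all $i'\in J'\setminus\{i\}$, since the line $p_ip_{i'}$ lies on the cone. It does not vanish at $z_{jl}$ for $j,l\in J'\setminus\{i\}$, since the line $p_jp_l$ misses the vertex and so meets the cone only at $p_j$ and $p_l$. Hence, when $\mu_{jl}>0$, the form
\[
G=\prod_{i\in J'\setminus\{j,l\}}G_i^{e_i}
\]
is a separator for $z_{jl}$ in $\Gamma'$. Because $\mu_{jl}=e_j+e_l-e_4$, we have
\begin{equation}\label{eq:sum}
\sum_{i\in J'\setminus\{j,l\}}e_i+\mu_{jl}=\sum_{i\in J'}e_i-e_4 .
\end{equation}
We now distinguish three cases according to the position of $q$.

If $q\le3$, then $\Gamma'=\Gamma$ and \eqref{eq:sum} equals $\sigma$. The set $J\setminus\{j,l\}$ has $n$ elements, so the sum of the $e_i$ over it is at most $e_4+(n-1)e_5$. Thus
\[
\deg G+\mu_{jl}\le\sigma+(n-1)w+e_4\le\delta,
\]
and Lemma~\ref{lem:separators}(1) applies.

If $q=4$, then \eqref{eq:sum} equals $\sigma-e_4\le nw$, so $\Gamma'$ is independent in degree $nw$. The remaining points $z_{4i}$ have total multiplicity $\sigma$.

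If $q\ge5$, then \eqref{eq:sum} equals $\sigma-w$, so $\Gamma'$ is independent in degree $\sigma-w$. The remaining $n+1$ points $z_{qi}$ have total multiplicity at most $(n+1)w$.

In each of the last two cases, adding the remaining points one at a time by Lemma~\ref{lem:separators}(2) shows that $\Gamma$ is independent in degree $\sigma+nw$. By \eqref{eq:room}, this is at most $\delta$.
\end{proof}

\section{The conjecture in three-space and its consequences}

We now assemble the induction, deduce Corollary~\ref{cor:main}, and indicate what is special about dimension three.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) is Proposition~\ref{prop:cubic}. We prove (1) by induction on $d$, for all $\bm$ at once. Points of multiplicity zero affect neither side, so we discard them. If $s\le6$, the points lie on a twisted cubic and (2) applies. If $L(d;\bm)=0$ there is nothing to prove. We may thus assume that $s\ge7$, that $L(d;\bm)\ne0$, and that $d\ge m_1\ge\cdots\ge m_s\ge1$, as in \S\ref{ssec:setup}.

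By induction, $\dim L(d-1;\bm^-)\le N(d-1;\bm^-)$. By Lemma~\ref{lem:forget}, we are therefore done as soon as
\begin{equation}\label{eq:goal}
\tau(d;\obm)\le\Delta(d;\obm).
\end{equation}
If the essential points lie on a twisted cubic, \eqref{eq:goal} is an equality by Proposition~\ref{prop:cubic}. If they do not and $L(d;\bm)$ is primitive, \eqref{eq:goal} follows from Propositions~\ref{prop:independent} and~\ref{prop:star}.

In the remaining case $k\ge7$, and the elements of $L(d;\bm)$ have a common factor $Y$ of degree $t\in\{1,2,3\}$. We check that $t<d$. The $\{1,2,3,4\}$-reciprocal of a nonzero element has degree at most $3d-4m_4$, and it has a point of multiplicity at least $m_5\ge d-m_4+1$. So $3m_4\le2d-1$. Together with $2m_4\ge d+1$, this gives $d\ge5$.

Let $y_i$ be the multiplicity of $Y$ at $p_i$, and put $\mathbf{y}=(y_i)$ and $\bm'=((m_i-y_i)^+)$. Then $L(d;\bm)=Y\cdot L(d-t;\bm')$. Applying the inductive hypothesis in degrees $t$ and $d-t$ gives
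\[
N(t;\mathbf{y})\ge1,\qquad \dim L(d;\bm)\le N(d-t;\bm').
\]
Now choose $s$ distinct points on a twisted cubic. By the first inequality and part (2), there is a nonzero form of degree $t$ with multiplicities at least $y_i$ at these points. Multiplying by it, and using part (2) again, shows that $N(d-t;\bm')\le N(d;\bm)$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), suppose that a nonzero form of degree $d$ has multiplicity at least $m$ at all $s$ points. We may assume $d<2m$. By Theorem~\ref{thm:main} we have $A_c\ge1$ for some $c\le d/2$. Since $c<m$ and $s\ge5$,
\[
0\le A_c-1=3d-sm+(s-5)c\le\frac{(s+1)d}{2}-sm .
\]
Thus $d/m\ge2s/(s+1)$. On a twisted cubic, the product of the $s$ cones with vertices $p_i$ has degree $2s$ and multiplicity $s+1$ at each point, so the bound is attained.

For (2), by the duality of Emsalem and Iarrobino \cite{EI95} the left side equals $\dim L(d;\bm)$, where $p_i$ is the point whose coordinates are the coefficients of $\ell_i$.
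\end{proof}

\begin{example}
Let $m\ge2$ and $d=2m-1$, and let all multiplicities equal $m$. For $s=m+3$ the numbers $A_c$ are nondecreasing in $c$ and $A_{m-1}=0$, so $N(d;\bm)=0$. Hence no surface of degree $2m-1$ has $m+3$ points of multiplicity at least $m$ in linearly general position. For $s=m+2$ we have $A_{m-1}=1$ and $B_{m-1}=m$, so such surfaces do exist when the points lie on a twisted cubic.
\end{example}

\begin{remark}
We do not settle Conjecture~\ref{conj} for $r\ge4$. The obstacle is Proposition~\ref{prop:allbutone}, which depends on the scarcity in $\PP^3$ of points of multiplicity greater than $d/2$. In $\PP^4$ the secant variety of an elliptic normal quintic is a hypersurface of degree five with multiplicity three along the curve. So there are arbitrarily large configurations of such points in linearly general position, with only boundedly many on any one rational normal curve. Extending the proof would require control of the trace for configurations of this kind.
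\end{remark}

\end{document}
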